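\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\distrf}{\stackrel{\cD_{\mathrm f}}{\longrightarrow}}
\newcommand{\Dlim}{\cD_{\mathrm f}\text{-}\!\lim}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

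\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Def}[Lem]{Definition.}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
 {\bfseries\Large Iterated and simultaneous limits for aggregation}\\[1mm]
 {\bfseries\Large of general stationary processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the sum of $N$ independent copies of an arbitrary strictly stationary sequence over $n$ time steps. Limits are taken along $N\sim n^\gamma$, $\gamma\in(0,\infty)$, or one variable after the other, which we label $\gamma=0$ and $\gamma=\infty$. We show that the scaling exponents of these limits always obey three monotonicity relations in $\gamma$. Conversely, every countable family of possible limit processes obeying the three relations is produced by a single mixing, integer-valued sequence. Limits can also be prescribed on whole intervals of $\gamma$, apart from stable processes of maximal Hurst index, and there is a version for finite variance. This answers a question of Pilipauskait\.e and Surgailis \cite{PilSur} on intermediate regimes for general processes. We list all limits along $N\sim n^\gamma$ that are compatible with two given iterated limits, and we give an example with different iterated limits and no intermediate limit at any growth rate.
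\end{abstract}

\section{Introduction}

In aggregation one adds up many independent copies of a time series and asks what the total looks like over a long period. Robinson \cite{Rob} and Granger \cite{Gra} observed that a total of AR(1) processes with random coefficients can have long memory. Taqqu et al.\ \cite{TaqWilShe} explained the self-similarity of network traffic by superposing ON/OFF sources. The common object of these theories is the double sum
\begin{equation}\label{S}
 S^{(N,n)}_t:=\sum_{j=1}^N\sum_{k=1}^{\lfloor nt\rfloor}X^{(j)}_k,\qquad t\in[0,\infty),
\end{equation}
where $X^{(1)},X^{(2)},\ldots$ are independent copies of a strictly stationary sequence $X$. Centering by the mean, or by the conditional mean given a random coefficient, preserves stationarity, so we regard it as included in $X$.

The limit of \eqref{S} depends on how $N$ and $n$ grow. For heavy-tailed traffic models, Mikosch et al.\ \cite{MikResRooSte} found a stable L\'evy process when $N$ grows slowly and a fractional Brownian motion when $N$ grows fast. Gaigalas and Kaj \cite{GaiKaj} found a third, intermediate process at the critical rate. Pilipauskait\.e and Surgailis \cite{PilSur} proved such a trichotomy for random-coefficient AR(1) processes, and Pilipauskait\.e et al.\ \cite{PilSkoSur} extended it to infinite variance. Barczy et al.\ \cite{BarNedPap,BarNedPap2} obtained the iterated limits, and some simultaneous ones, for randomized INAR(1) processes. Mikosch and Samorodnitsky \cite{MikSam} exhibited many further limits for marked point process inputs. Leipus et al.\ \cite{LeiPilSur} gave sufficient conditions for a trichotomy for shot-noise and regenerative inputs. For random fields the phenomenon is called scaling transition, see Puplinskait\.e and Surgailis \cite{PupSur}.

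At the end of their introduction, Pilipauskait\.e and Surgailis \cite{PilSur} asked about the existence and the description of an intermediate regime for a \emph{general} process whose iterated limits exist and differ. Barczy et al.\ \cite{BarNedPap} present their results as a partial solution of this problem. The general results known to us concern one growth rate at a time. A limit along $N\sim n^\gamma$ has a scaling property, called aggregate similarity by Kaj \cite{Kaj} and dilative stability by Igl\'oi \cite{Igl}, and every process with this property is such a limit. See Barczy et al.\ \cite{BarKerPap} and Kern and Wedrich \cite[Theorem 3.1]{KerWed}. Bounds on the exponent of one such limit, for a class of Poisson integrals, are given in \cite[Proposition 2]{LeiPilSur}. These results do not relate the limits of one sequence at different rates, which is what the problem requires.

In this paper we determine that relation. Write the normalization along $N\sim n^\gamma$ as $n^{H(\gamma)+o(1)}$. We prove, with no assumption on moments or dependence, that
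\[
 H(\gamma)-\frac\gamma2,\qquad \frac{\gamma}{H(\gamma)},\qquad
 \frac12\vee\min\Bigl\{\frac{H(\gamma)-1}{\gamma},\frac{H(\gamma)}{1+\gamma}\Bigr\}
\]
are nondecreasing in $\gamma$, with suitable versions for the iterated limits. Our main result is the converse. Subject to these three conditions, the limit processes themselves can be prescribed freely at countably many rates, including both iterated limits.

Section \ref{prel} introduces the limit processes. In Section \ref{main} we state the necessity and the sufficiency of the three conditions (Theorems \ref{nec} and \ref{suf}) and the finite variance version (Theorem \ref{var}). Section \ref{inter} answers the question of \cite{PilSur}: Corollaries \ref{cor1} and \ref{cor2} give the description, and Theorem \ref{none} shows that existence can fail. The proofs are in Section \ref{Proofs}, except for some approximation lemmas, which are in the appendix. All limits are limits of finite dimensional distributions. One case is left out: a stable process of maximal Hurst index can be prescribed at countably many rates, but we do not prescribe it on an interval of rates.

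\section{Limit processes of aggregated partial sums}\label{prel}

Put $\RR_+:=[0,\infty)$ and $S_k:=X_1+\cdots+X_k$. Convergence of finite dimensional distributions is written $\distrf$ or $\Dlim$. A process $V=(V_t)_{t\in\RR_+}$ with $V_0=0$ is called \emph{proper} if it is stochastically continuous and not deterministic.

\begin{Def}\label{lim}
Let $V$ be proper. For $\gamma\in(0,\infty)$, we call $V$ a \emph{$\gamma$-limit} of $X$ if $A_n^{-1}S^{(\lceil n^\gamma\rceil,n)}\distrf V$ for some $A_n>0$. We call $V$ a \emph{$0$-limit}, respectively an \emph{$\infty$-limit}, if for some $a_N,b_n>0$
\[
 \Dlim_{N\to\infty}\,\Dlim_{n\to\infty}\frac{S^{(N,n)}}{a_Nb_n}=V,
 \qquad\text{respectively}\qquad
 \Dlim_{n\to\infty}\,\Dlim_{N\to\infty}\frac{S^{(N,n)}}{a_Nb_n}=V .
\]
For a $0$-limit the inner limits are required to be stochastically continuous.
\end{Def}

We describe finite dimensional distributions through the functionals
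\[
 f[w]:=\sum_{j=1}^K\theta_j\bigl(w(t_j)-w(0)\bigr),\qquad \theta_j\in\RR,\quad t_j\in\RR_+ .
\]
Let $\cF_K$ be the compact set of those with $K$ terms and $|\theta_j|,t_j\leq K$. For $x,y>0$, let $f_{x,y}$ be obtained from $f$ by replacing $(\theta_j,t_j)$ with $(\theta_j/y,xt_j)$. An infinitely divisible process $V$ has a characteristic exponent $\Psi_V$, given by $\EE\ee^{\ii f[V]}=\ee^{-\Psi_V(f)}$. It is continuous in $(\theta_j,t_j)_{j\leq K}$ if $V$ is proper. For $K=1$ we write $\Psi_V(\theta,t)$.

For $\gamma\in\RR_+$, let $\cL(\gamma,H)$ be the class of proper infinitely divisible processes with stationary increments such that
\[
 r^\gamma\,\Psi_V(f_{r,r^H})=\Psi_V(f)\qquad\text{for all $r>0$ and all $f$.}
\]
Let $\cS(\alpha,H)$ be the class of proper, strictly $\alpha$-stable, $H$-self-similar processes with stationary increments. Then $\cS(\alpha,H)\subset\cL(\gamma,H+\gamma/\alpha)$ for every $\gamma$. Conversely, a process that lies in classes $\cL$ for two values of $\gamma$ lies in some $\cS(\alpha,H)$, as one sees by composing the two scaling relations.

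The class $\cS(\alpha,H)$ is empty unless $0<H\leq1\vee\frac1\alpha$, see \cite[Section 7.1]{SamTaq}. We call its members \emph{extremal} if $H=1\vee\frac1\alpha$. For $H<1$, the class $\cS(2,H)$ consists of the positive multiples of the fractional Brownian motion $\cB_H$.

The next statement is essentially known, see Lamperti \cite{Lam} and \cite{KerWed}. We include a proof because we assume neither regular variation nor uniform convergence.

\begin{Pro}\label{single}
{\rm(i)} A $\gamma$-limit with $\gamma\in(0,\infty)$ belongs to $\cL(\gamma,H)$ for a unique $H$. We have $H>\gamma/2$, and $(A_n)$ is regularly varying with index $H$.

{\rm(ii)} A $0$-limit or an $\infty$-limit belongs to some $\cS(\alpha,H)$. The sequences $(a_N)$ and $(b_n)$ are regularly varying with indices $1/\alpha$ and $H$.

{\rm(iii)} Every $V\in\cL(\gamma,H)$ with $\gamma>0$ is a $\gamma$-limit of $(V_k-V_{k-1})_{k\in\NN}$. If $V\in\cS(\alpha,H)$, this holds for all $\gamma\in[0,\infty]$.
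\end{Pro}

\section{Iterated and simultaneous aggregation of strictly stationary processes}\label{main}

Let $\Gamma\subset[0,\infty]$. A \emph{diagram} is a family $(V^\gamma)_{\gamma\in\Gamma}$ such that $V^\gamma\in\cL(\gamma,H(\gamma))$ for finite $\gamma$, and $V^0\in\cS(\alpha_0,H_0)$, $V^\infty\in\cS(\alpha_\infty,H_\infty)$ if these indices belong to $\Gamma$. Thus $H(0)=H_0$. We say that $X$ \emph{realizes} the diagram if $V^\gamma$ is a $\gamma$-limit of $X$ for each $\gamma\in\Gamma$. For finite $\gamma\in\Gamma$ put
\begin{gather*}
 I_1(\gamma):=H(\gamma)-\frac\gamma2,\qquad I_2(\gamma):=\frac{\gamma}{H(\gamma)},\\
 I_3(\gamma):=\min\Bigl\{\kappa\geq\frac12: H(\gamma)\leq(1\vee\kappa)+\kappa\gamma\Bigr\},
\end{gather*}
and put $I_1(\infty):=\infty$, $I_2(\infty):=\alpha_\infty$, $I_3(\infty):=1/\alpha_\infty$. The diagram is \emph{admissible} if $I_1$, $I_2$ and $I_3$ are nondecreasing on $\Gamma$.

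\begin{Thm}\label{nec}
Every diagram realized by a strictly stationary sequence is admissible.
\end{Thm}

Call a diagram \emph{simple} if $\Gamma$ is a disjoint union of countably many points and open intervals, and on each of the intervals $V^\gamma$ is one fixed non-extremal process. Such a process is necessarily stable and self-similar. Nothing is required at the points, so every diagram with countable $\Gamma$ is simple. Mixing is understood in the sense of ergodic theory.

\begin{Thm}\label{suf}
Every admissible simple diagram is realized by a mixing, integer-valued, strictly stationary sequence. In particular, a diagram with countable $\Gamma$ can be realized if and only if it is admissible.
\end{Thm}

Most models in the literature have finite variance and a fractional Brownian motion as $\infty$-limit. This adds exactly one condition.

\begin{Thm}\label{var}
Consider a simple diagram with $\infty\in\Gamma$ and $V^\infty=\cB_{H_\infty}$, where $H_\infty\in(0,1)$. It is realized by a square integrable strictly stationary sequence if and only if it is admissible and $I_1(\gamma)\leq H_\infty$ for all finite $\gamma\in\Gamma$. The sequence can be taken mixing and integer-valued.
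\end{Thm}

\section{Intermediate regimes}\label{inter}

First we describe what can occur between two given iterated limits.

\begin{Cor}\label{cor1}
Let $V^0\in\cS(\alpha_0,H_0)$ and $V^\infty\in\cS(\alpha_\infty,H_\infty)$. They are the $0$-limit and the $\infty$-limit of one strictly stationary sequence if and only if $H_0\leq1\vee\frac1{\alpha_\infty}$. In that case, for $\gamma\in(0,\infty)$, the $\gamma$-limits of such sequences are exactly the members of the classes $\cL(\gamma,H)$ with
\[
 \max\Bigl\{H_0+\frac\gamma2,\ \frac{\gamma}{\alpha_\infty},\ (1+\gamma)H_0\mathbf 1_{\{H_0>1\}}\Bigr\}
 \leq H\leq\Bigl(1\vee\frac1{\alpha_\infty}\Bigr)+\frac{\gamma}{\alpha_\infty}.
\]
\end{Cor}

In the next result a limit exists for every $\gamma$. The case $m=1$ lists all trichotomies with non-extremal outer limits.

\begin{Cor}\label{cor2}
Let $0=\gamma_0<\gamma_1<\cdots<\gamma_m<\gamma_{m+1}=\infty$. Let $U^j\in\cS(\alpha_j,H_j)$, $0\leq j\leq m$, be non-extremal, and let $Z^j\in\cL(\gamma_j,G_j)$, $1\leq j\leq m$. Consider the diagram on $[0,\infty]$ which equals $U^j$ on $(\gamma_j,\gamma_{j+1})$, $Z^j$ at $\gamma_j$, $U^0$ at $0$ and $U^m$ at $\infty$. It can be realized if and only if
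\[
 H_{j-1}+\frac{\gamma_j}{\alpha_{j-1}}=G_j=H_j+\frac{\gamma_j}{\alpha_j},\qquad 1\leq j\leq m .
\]
\end{Cor}

\begin{Rem}
Thus any number of regimes can occur, and an intermediate limit need not be related to its neighbours except through its exponent. We give two examples.

(a) Let $U\in\cS(\frac43,\frac12)$, for instance the sub-Gaussian limit of \cite{PilSur,BarNedPap} with $\beta=\frac13$. There is an $X$ for which $n^{-1/2}N^{-3/4}S^{(N,n)}$ tends to $U$ in both iterated senses and along $N=\lceil n^\gamma\rceil$ for every $\gamma\neq1$, but tends to $\cB_{3/4}$ along $N=n$. The normalization is exactly this one because $h_0=h_*$ in \eqref{h} below.

(b) By Theorem \ref{var}, one square integrable sequence can have $\cB_{(1+3\gamma)/(2+4\gamma)}$ as a $\gamma$-limit for every rational $\gamma\geq0$, and $\cB_{3/4}$ as an $\infty$-limit.
\proofend
\end{Rem}

Finally, different iterated limits do not force an intermediate regime, even if arbitrary growth rates are allowed.

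\begin{Thm}\label{none}
There is a mixing, square integrable, strictly stationary sequence with $0$-limit $\cB_{7/10}$ and $\infty$-limit $\cB_{3/4}$ which has the following property. If $N_n\in\NN$ and $A_n>0$ are arbitrary and $A_n^{-1}S^{(N_n,n)}\distrf V$ as $n\to\infty$, then $V$ is distributed as a constant multiple of $\cB_{7/10}$ or of $\cB_{3/4}$.
\end{Thm}

\section{Proofs}\label{Proofs}

Theorem \ref{nec} is proved by comparing truncated second moments, with a stopping argument on dyadic blocks for $I_3$. The sequence in Theorem \ref{suf} is a Poisson sum of pulses of all sizes. Such sums are a classical source of self-similar processes, see Cioczek-Georges and Mandelbrot \cite{CioMan} and Chi \cite{Chi}. Two further facts are needed here. Every process in $\cL(\gamma,H)$ can be approximated by sums of pulses that return to zero (Proposition \ref{approx}). Under admissibility, pulses designed for one growth rate are invisible at the others (Lemma \ref{far}).

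We write $x_-:=(-x)\vee0$. The letters $C$ and $\beta$ denote positive constants that may change from line to line. For a real random variable $\xi$ put $d(\xi):=1-\EE\ee^{\ii\xi}$. We have $d(\xi+\xi')=d(\xi)+d(\xi')-\EE(1-\ee^{\ii\xi})(1-\ee^{\ii\xi'})$ and $\EE|1-\ee^{\ii\xi}|^2=2\Re d(\xi)$. Hence
\begin{equation}\label{sub}
 |d(\xi+\xi')-d(\xi)|\leq|d(\xi')|+2|d(\xi)d(\xi')|^{1/2},
\end{equation}
and $|d|^{1/2}$ is subadditive. We also use
\[
 \rho(k,A):=\EE\Bigl(\frac{S_k^2}{A^2}\wedge1\Bigr)\asymp\int_0^1\Re d(\theta S_k/A)\,\dd\theta ,
\]
where the implied constants are absolute.

\medskip
\noindent{\bf Proof of Proposition \ref{single}.}
Let $\gamma\in\RR_+$ and $N_n:=\lceil n^\gamma\rceil$, and suppose that $A_n^{-1}S^{(N_n,n)}\distrf V$ with $V$ proper. For $\gamma=0$ this concerns a single copy. Then
\[
 N_n\,d\bigl(f[A_n^{-1}S^{(1,n)}]\bigr)\to\chi(f)
\]
locally uniformly in the $\theta_j$. Here $\chi(f)=d(f[V])$ if $\gamma=0$. If $\gamma>0$, then $V$ is infinitely divisible and $\chi=\Psi_V$, see \cite[Section XVII.1]{Fel}.

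Put $q_n(k):=N_n\sup_{|\theta|\leq1}|d(\theta S_k/A_n)|$. Given $\eta>0$, stochastic continuity yields $t_0>0$ such that $\lim_nq_n(\lfloor nt\rfloor)<\eta$ for all $t\leq t_0$. By bounded convergence, the proportion of integers $j\in[0,nt_0]$ with $q_n(j)<\eta$ tends to $1$. So, if $k_n=o(n)$ and $n$ is large, there is a $j$ with $q_n(j)<\eta$ and $q_n(j+k_n)<\eta$. Stationarity and \eqref{sub} give $q_n(k_n)\leq4\eta$. Therefore
\begin{equation}\label{short}
 q_n(k_n)\to0\quad\text{and}\quad n^\gamma\rho(k_n,A_n)\to0\qquad\text{whenever $k_n=o(n)$.}
\end{equation}
Consequently $\lfloor nt\rfloor$ may be replaced by any nonnegative integers $nt+o(n)$ without changing the limit. In particular, $V$ has stationary increments.

Let $r>0$ and $m:=\lfloor rn\rfloor$. Then $A_n^{-1}S^{(N_m,m)}$ converges to the $r^\gamma$-th convolution power of $(V_{rt})_{t\in\RR_+}$, while $A_m^{-1}S^{(N_m,m)}\distrf V$. By convergence of types, $A_{\lfloor rn\rfloor}/A_n$ has a limit in $(0,\infty)$ for every $r$. By \cite[Theorem 1.9.5]{BinGolTeu}, $(A_n)$ is then regularly varying with some index $H$. It follows that $r^\gamma\chi(f_{r,r^H})=\chi(f)$. Only one $H$ satisfies this relation, since $V$ is not distributed as $cV$ for any positive $c\neq1$.

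By scaling, $V_1$ is nondegenerate. So $\Re\chi(\theta,1)\geq\beta\theta^2$ for $|\theta|\leq\theta_0$, with some $\theta_0>0$, and
\begin{equation}\label{size}
 \rho(n,A_n)\asymp n^{-\gamma}\qquad\text{for large $n$.}
\end{equation}
For $\theta=\theta_0(1\wedge r^{-H})$ we get $\Re\chi(\theta,r)\geq\beta r^{-\gamma}(r^{2H}\wedge1)$. The left side tends to $0$ as $r\downarrow0$, so $H>\gamma/2$. This proves (i).

For (ii), recall that a nondegenerate limit of uncentered sums of $N$ i.i.d.\ vectors divided by $a_N$ is strictly $\alpha$-stable for some $\alpha$, and that $(a_N)$ is then regularly varying with index $1/\alpha$. For a $0$-limit, the case $\gamma=0$ above shows that the limit of $b_n^{-1}S^{(1,n)}$ is self-similar with stationary increments. The stable process $V$ inherits both properties. For an $\infty$-limit, the sequence
\begin{equation}\label{inner}
 (Z_k)_{k\in\NN}:=\Dlim_{N\to\infty}\bigl(a_N^{-1}S^{(N,1)}_k\bigr)_{k\in\NN}
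\end{equation}
is strictly stable and not deterministic. We apply the case $\gamma=0$ to its increments, which are stationary. Part (iii) follows from the scaling relations and the continuity of $\Psi_V$.
\proofend

\noindent{\bf Proof of Theorem \ref{nec}.}
Let $\gamma<\gamma'$ belong to $\Gamma$. Let $A_n=n^{H+o(1)}$ be the normalization for $\gamma$, with $A_n:=b_n$ if $\gamma=0$. If $\gamma'<\infty$, let $A'_n=n^{H'+o(1)}$ be the one for $\gamma'$. Both satisfy \eqref{short} and \eqref{size}. If $\gamma'=\infty$, then by \eqref{inner} the sequence $(N\rho(k,a_N))_{N\in\NN}$ is bounded for every $k$, and has a positive lower limit for some $k=k_0$. Note that $\rho(k,A)$ is nonincreasing in $A$, while $A^2\rho(k,A)$ is nondecreasing.

\emph{The index $I_1$.} We may assume $\gamma'<\infty$. For large $n$, \eqref{size} gives $\rho(n,A'_n)<\rho(n,A_n)$, hence $A'_n>A_n$. Therefore $(A'_n)^2n^{-\gamma'}\geq\beta A_n^2n^{-\gamma}$, which gives $I_1(\gamma')\geq I_1(\gamma)$.

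\emph{The index $I_2$.} We may assume $\gamma>0$. If $\gamma'<\infty$, take $k_n:=\lfloor n^{\gamma/\gamma'}\rfloor$. Then $\rho(k_n,A_n)=o(n^{-\gamma})$ by \eqref{short}, whereas $\rho(k_n,A'_{k_n})\asymp n^{-\gamma}$. Hence $A'_{k_n}<A_n$ for large $n$, and $H'\gamma/\gamma'\leq H$. If $\gamma'=\infty$, the choice $k_n=k_0$ gives in the same way $a_{\lceil n^\gamma\rceil}<A_n$, so $\gamma/\alpha_\infty\leq H$.

\emph{The index $I_3$.} Let $\kappa>I_3(\gamma')$, $p:=1/\kappa<2$ and $q:=p\vee1$. We claim that
\begin{equation}\label{mom}
 \rho(n,A_n)\leq o(n^{-\gamma})+Cn^qA_n^{-p},\qquad n=2^J\to\infty .
\end{equation}
Together with \eqref{size} this gives $pH\leq q+\gamma$, that is, $I_3(\gamma)\leq\kappa$, which suffices.

If $\gamma'=\infty$, then $N\PP(|X_1|>a_N)$ is bounded and $p<\alpha_\infty$. So $\EE|X_1|^p<\infty$ and $\EE|S_n|^p\leq Cn^q$, which proves \eqref{mom}.

Let $\gamma'<\infty$, so that $pH'<q+\gamma'$. Call a dyadic block of $\{1,\ldots,n\}$ of length $2^j$ \emph{large} if the sum of the $X_k$ over it exceeds $A'_{2^j}$ in modulus. By \eqref{size} this has probability at most $C2^{-j\gamma'}$. Let $M_0:=n$, and for $j\geq1$ let $M_j$ be the number of blocks of length $2^j$ that have a large half.

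Suppose that the whole block is not large. Halve it repeatedly, stopping at a block if it is a singleton or has a large half. This partitions $\{1,\ldots,n\}$ into blocks that are not large, so
\[
 |S_n|\leq R_n:=\sum_{j=0}^JA'_{2^j}M_j .
\]
The $M_j$ are integers with $M_j\leq n2^{-j}$ and $\EE M_j\leq Cn2^{-j(1+\gamma')}$. Thus $M_j^p\leq M_j(n2^{-j})^{q-1}$, and
\[
 \EE(A'_{2^j}M_j)^p\leq Cn^q(A'_{2^j})^p2^{-j(q+\gamma')}\leq Cn^q2^{-\beta j}.
\]
Minkowski's inequality for $p\geq1$, or subadditivity for $p<1$, gives $\EE R_n^p\leq Cn^q$. Hence $\rho(n,A_n)\leq Cn^{-\gamma'}+Cn^qA_n^{-p}$, which proves \eqref{mom}.
\proofend

We now prepare the proof of Theorem \ref{suf}. Fix an admissible simple diagram.

\medskip
\noindent\emph{Cells.} A point $z=(u,v)\in\RR_+^2\setminus\{0\}$ stands for $(\log n,\log N)$. Its slope is $\gamma(z):=v/u\in[0,\infty]$. We use the norm $|(u,v)|:=|u|+|v|$. Let $\Gamma_1,\Gamma_2,\ldots$ be the points and intervals that make up $\Gamma$, and let $\Psi_i$ be the exponent of the process prescribed on $\Gamma_i$.

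The \emph{cell} $\cC_i:=\{z:\gamma(z)\in\Gamma_i\}$ is a ray or a sector. On its linear span, $\dd z$ means $\dd u\,\dd v$ for a sector, $\dd v$ for the vertical ray, and $\dd u$ for any other ray. For a ray put $\cC_{i,k}:=\cC_i$, $k\geq0$. For a sector, exhaust $\Gamma_i$ by compact intervals, each inside the interior of the next, and let $\cC_{i,k}$, $k\geq0$, be the corresponding cones. A cell is \emph{of Gaussian type} if its process is Gaussian and it is a sector or the vertical ray.

Put $h_0(z):=H(\gamma(z))u$ if $u>0$, and $h_0(0,v):=v/\alpha_\infty$. On $\cC_i$ this is the restriction of a linear function $\ell_i$ on the span of $\cC_i$. Our normalization will be $\ee^{h}$, where
\begin{equation}\label{h}
 h:=(1-\vare)h_0+\vare h_*,\qquad h_*(z):=\frac u2+\frac{3v}4,\qquad \vare(z):=\frac1{\log(\ee+|z|)} .
\end{equation}
The small multiple of $h_*$ is there to handle the cases of equality in the three monotonicity conditions.

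\medskip
\noindent\emph{Pulses.} A \emph{pulse measure} is a finite measure $\mu$ on a uniformly bounded set of compactly supported step functions on $\RR$ whose jumps lie in a fixed finite set. For $\lambda\in[0,1]$ put $w^\lambda(t):=\int_0^1w(t-\lambda r)\,\dd r$, and define
\begin{align*}
 \Phi_\mu^\lambda(f)&:=\iint\bigl(1-\ee^{\ii f[w^\lambda(s+\cdot)]}\bigr)\,\dd s\,\mu(\dd w),\\
 Q_\mu^\lambda(f)&:=\frac12\iint f[w^\lambda(s+\cdot)]^2\,\dd s\,\mu(\dd w).
\end{align*}
Both are jointly continuous in $(\lambda,f)$, by continuity of translations in $L^1$ and $L^2$.

Let $f\in\cF_K$. The function $s\mapsto f_{x,y}[w^\lambda(s+\cdot)]$ has integral zero and is bounded by $Cy^{-1}(1\wedge\frac x\lambda)$, where $x/0:=\infty$. It vanishes unless one of the evaluation points lies in the support of $w^\lambda$ and $[s-\lambda,s+Kx]$ contains a jump of $w$. Such $s$ have measure at most $C(1\wedge(x+\lambda))$. Therefore
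\begin{equation}\label{basic}
 |\Phi_\mu^\lambda(f_{x,y})|\leq C\bigl(1\wedge(x+\lambda)\bigr)\Bigl(1\wedge\frac{1\wedge(x/\lambda)}{y}\Bigr)^2,
 \qquad C=C(\mu,K).
\end{equation}

On a sector whose stability index exceeds $1$, put $\lambda(z):=\lambda_i:=1$. On every other cell put $\lambda_i:=0$ and
\[
 \lambda(z):=\ee^{-\sqrt{|z|}}\,\mathbf 1_{\{h_0(z)\leq|z|\}} .
\]
In all cases $\lambda(z)>0$ if and only if $h_0(z)\leq|z|$. Put $\omega(z):=\vare(z)/2$ on cells of Gaussian type, and $\omega(z):=1$ elsewhere.

For two points $z=(u,v)$ and $z'=(u',v')$ of cells, write $\Delta=(\Delta u,\Delta v):=z'-z$ and $\Delta h:=h(z')-h(z)$, and likewise $\Delta h_0$ and $\Delta h_*$. The effect at $z'$ of pulses placed at $z$ will be
\[
 P(z',z):=\omega(z)\,\ee^{\Delta v}\,\Phi_\mu^{\lambda(z)}\bigl(f_{\ee^{\Delta u},\ee^{\Delta h}}\bigr).
\]
For a cell $\cC_i$ that is not of Gaussian type put
\[
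 \overline\Phi_{i,\mu}(f):=\int_{\operatorname{span}\cC_i}\ee^v\,\Phi^{\lambda_i}_\mu\bigl(f_{\ee^u,\ee^{\ell_i(z)}}\bigr)\,\dd z .
\]
For a vertical ray of Gaussian type put $\overline\Phi_{i,\mu}:=Q^0_\mu$. For a sector with a process in $\cS(2,H)$ put $\overline\Phi_{i,\mu}(f):=\int_\RR Q^1_\mu(f_{\ee^u,\ee^{Hu}})\,\dd u$. The estimates in the proof of Lemma \ref{local} show that these integrals converge absolutely. The following is proved in Appendix \ref{App}.

\begin{Pro}\label{approx}
For each cell $\cC_i$ there are pulse measures $\mu_{i,k}$, $k\in\NN$, such that $\overline\Phi_{i,\mu_{i,k}}\to\Psi_i$ as $k\to\infty$, uniformly on every $\cF_K$.
\end{Pro}

The next lemma is the only step of the construction that uses admissibility.

\begin{Lem}\label{far}
Fix $\mu$, $K$, two cones $\cC_{i,k}$ and $\cC_{j,m}$, and $\eta>0$. Then
\[
 |P(z',z)|\leq C\ee^{-\sqrt{|z|+|z'|}}
\]
for all $f\in\cF_K$, $z\in\cC_{i,k}$ and $z'\in\cC_{j,m}$ with $|\Delta|\geq\eta(|z|+|z'|)$.
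\end{Lem}

\noindent{\bf Proof.}
Define
\begin{align*}
 D&:=\Delta v,& F&:=D-2\Delta h-2(\Delta u)_-&&\text{if $\lambda(z)>0$,}\\
 D&:=\Delta v-(\Delta u)_-,& F&:=D-2\Delta h&&\text{if $\lambda(z)=0$.}
\end{align*}
By \eqref{basic},
\begin{equation}\label{DF}
 |P(z',z)|\leq C\exp\bigl\{2\sqrt{|z|}+(D\wedge F)\bigr\}.
\end{equation}
Let $F_0$ and $F_*$ be defined as $F$, with $h_0$ and $h_*$ in place of $h$.

\emph{Step 1: if $D\geq0$, then $F_0\leq0$.} Let $\gamma$ and $\gamma'$ be the slopes of $z$ and $z'$, and note that $\Delta v\geq0$.

Suppose that $\gamma'<\gamma$ or $\gamma'=\gamma=\infty$. Then $v'\geq v>0$ and $\Delta u\geq0$. Moreover $h_0(z)=v/I_2(\gamma)$ and $h_0(z')=v'/I_2(\gamma')\geq v'/I_2(\gamma)$. As $I_2\leq2$, we get $\Delta h_0\geq\Delta v/2$, so $F_0\leq0$.

In the remaining cases $\gamma\leq\gamma'$ and $\gamma<\infty$. If $I_1(\gamma)\leq1$, then $\lambda(z)>0$. We have $h_0(z)-v/2=I_1(\gamma)u$ and $h_0(z')-v'/2\geq I_1(\gamma)u'$, the latter also for $\gamma'=\infty$. Hence
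\[
 \Delta h_0-\Delta v/2\geq I_1(\gamma)\Delta u\geq-(\Delta u)_- ,
\]
so $F_0\leq0$. If $I_1(\gamma)>1$, then $I_3(\gamma')\geq\kappa:=I_3(\gamma)>\frac12$. So $h_0(z)=(1\vee\kappa)u+\kappa v$, and the same formula holds at $z'$ with $I_3(\gamma')$ in place of $\kappa$. Thus
\[
 \Delta h_0\geq(1\vee\kappa)\Delta u+\kappa\Delta v .
\]
For $\kappa\leq1$ we have $\lambda(z)>0$ and $\Delta h_0\geq-(\Delta u)_-+\Delta v/2$. For $\kappa>1$ we have $\lambda(z)=0$ and $\Delta h_0\geq\kappa D\geq D/2$. In both cases $F_0\leq0$.

\emph{Step 2: $F_0\leq CD_-$ always.} Let $D<0$. We have $D=v'-v$ or $D=(v'-v)\wedge(|z'|-|z|)$, and the choice depends only on the slope of $z$. So $D$ vanishes when $z$ is replaced by $sz$ for some $s\in[0,1)$, equal to $v'/v$ or $|z'|/|z|$. On $\cC_{i,k}$ either $v\equiv0$ or $|z|\leq Cv$, hence $(1-s)|z|\leq CD_-$. Since $F_0$ is Lipschitz along the ray through $z$, uniformly on $\cC_{i,k}$, the claim follows from Step 1.

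\emph{Step 3.} Substitution gives $F_*=-\frac12D-|\Delta u|$ if $\lambda(z)>0$, and $F_*=-\frac12D-|\Delta u|+\frac12(\Delta u)_-$ otherwise. Since $|D|+|\Delta u|\geq|\Delta|/2$, in both cases
\[
 F_*\leq D_--\tfrac12(|D|+|\Delta u|)\leq D_--\tfrac14|\Delta| .
\]
Put $\tau:=|z|+|z'|$, $g(\tau):=\tau/\log(\ee+\tau)$ and $\bar\vare:=g(\tau)/\tau$. As $\tau\to\infty$, we have $g(s\tau)/g(\tau)\to s$ uniformly in $s\in[0,1]$. Since $h(z)=h_0(z)+g(|z|)(h_*-h_0)(z/|z|)$, it follows that
\[
 F=(1-\bar\vare)F_0+\bar\vare F_*+o(g(\tau))\leq CD_--\tfrac\eta4g(\tau)+o(g(\tau)).
\]
So either $D\leq-\eta g(\tau)/(8C)$ or $F\leq-\frac\eta8g(\tau)+o(g(\tau))$. Thus $D\wedge F\leq-\beta g(\tau)$ for large $\tau$, and \eqref{DF} completes the proof.
\proofend

\begin{Lem}\label{local}
Fix $\mu$, $K$, two cones $\cC_{i,k}$ and $\cC_{j,m}$, and $L>0$. Let $\varphi$ be a function with values in $[0,1]$ that vanishes outside $\{z\in\cC_{i,k}:|z|\geq T\}$. Suppose that $|\varphi(z')-\varphi(z)|\leq L|\Delta|/|z'|$ whenever $z,z'\in\cC_i$ and $|\Delta|\leq|z'|/2$. Then
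\[
 \cE(z',f):=\int_{\cC_i}\varphi(z)P(z',z)\,\dd z-\varphi(z')\overline\Phi_{i,\mu}(f)\to0
 \qquad\text{as $T+|z'|\to\infty$,}
\]
uniformly in such $\varphi$, in $f\in\cF_K$ and in $z'\in\cC_{j,m}$.
\end{Lem}

\noindent{\bf Proof.}
If $j\neq i$, the two cones have disjoint compact sets of slopes, so Lemma \ref{far} applies to all pairs $(z,z')$.

Let $j=i$ and $\cN:=\{z\in\cC_{i,k+m+1}:|\Delta|\leq|z'|/2\}$. Lemma \ref{far} disposes of the integral outside $\cN$. The other terms vanish unless $|z'|\geq2T/3$. So it suffices to show that, as $|z'|\to\infty$,
\begin{equation}\label{near}
 \int_\cN P(z',z)\,\dd z\to\overline\Phi_{i,\mu}(f),\qquad
 \int_\cN|P(z',z)|\,|\Delta|\,\dd z=o(|z'|).
\end{equation}
Write $\vare:=\vare(z')$. On $\cN$ we have $\vare(z)=\vare+O(\vare^2)$ and $|z|\,|\nabla\vare(z)|=O(\vare^2)$. Therefore
\begin{equation}\label{lin}
 \Delta h=(1-\vare)\ell_i(\Delta)+\vare h_*(\Delta)+O(\vare^2|\Delta|)=\ell_i(\Delta)+O(\vare|\Delta|).
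\end{equation}
The range of $\Delta$ contains a ball of radius $\beta|z'|$ around $0$ in the span of $\cC_i$.

Suppose first that $\cC_i$ is not of Gaussian type. For fixed $\Delta$, the kernel $P$ tends to the integrand of $\overline\Phi_{i,\mu}$ at $\Delta$, uniformly on $\cF_K$. So \eqref{near} follows by dominated convergence once we show that $|P|\leq C\ee^{-\sqrt{|\Delta|}}$ for large $|z'|$.

\emph{Rays.} If $|z|\leq|z'|$, then \eqref{basic} gives $|P|\leq C\ee^{\Delta v-2\Delta h}\leq C\ee^{-\beta|\Delta|}$, because $H(\gamma)>\gamma/2$, respectively $\alpha_\infty<2$. If $|z|>|z'|$, it gives
\[
 |P|\leq C\ee^{\Delta v}(\ee^{\Delta u}+\lambda(z))\leq C\bigl(\ee^{-|\Delta|}+\ee^{-\sqrt{|\Delta|}}\bigr).
\]

\emph{Sectors.} Let the process be in $\cS(\alpha,H)$ with $\alpha<2$. By \eqref{basic}, for every $p\in(0,2]$,
\[
 |P|\leq C\exp\{\Delta v-p\Delta h-q(\Delta u)_-\}.
\]
Here $q=p$ if $\alpha>1$, $q=1$ if $\lambda(z)=0$, and $q=p\wedge1$ otherwise. At $p=\alpha$ we have $q>\alpha H$. In the first two cases this is non-extremality. In the third case $\alpha\leq1$ and $H+\gamma(z)/\alpha\leq1+\gamma(z)$, which together with non-extremality forces $H<1$. Taking $p=\alpha+\eta\sign(\Delta v)$ with a small $\eta>0$, we obtain $|P|\leq C\ee^{-\beta|\Delta|}$ from \eqref{lin}.

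Finally, let $\cC_i$ be of Gaussian type, so that $\ell_i(\Delta)=H\Delta u+\Delta v/2$. Either $\Delta u\equiv0$, or $0<H<1$ and $\lambda\equiv1$. Put $\sigma:=\vare\Delta v$. By \eqref{lin},
\[
 \Delta v-2\Delta h=-2H\Delta u-\sigma/2+O\bigl(\vare(|\Delta u|+|\sigma|)\bigr),
\]
and by \eqref{basic},
\[
 \vare^{-1}|P|\leq C\min\bigl\{\ee^{\Delta v},\ \ee^{\Delta v-2\Delta h-2(\Delta u)_-}\bigr\}.
\]
For $\sigma\geq0$ the second bound is at most $C\ee^{-\beta(|\Delta u|+\sigma)}$. For $\sigma<0$ the geometric mean of the two bounds is at most $C\ee^{-\beta|\Delta u|-|\sigma|/(4\vare)}$, which tends to $0$. For fixed $\Delta u$ and $\sigma>0$ we have $\Delta h\to\infty$, so Taylor's formula gives
\[
 \vare^{-1}P\to\tfrac12\ee^{-\sigma/2}\,Q_\mu^{\lambda_i}\bigl(f_{\ee^{\Delta u},\ee^{H\Delta u}}\bigr).
\]
Dominated convergence in the variables $\Delta u$ and $\sigma$ gives the first part of \eqref{near}. The second integral in \eqref{near} is $O(1/\vare)=o(|z'|)$.
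\proofend

\noindent{\bf Proof of Theorem \ref{suf}.}
\emph{Weights.} Take $\mu_{i,k}$ from Proposition \ref{approx}. Let $\psi_{i,k}:\cC_i\to[0,1]$ be a Lipschitz function of $z/|z|$ that equals $1$ on $\cC_{i,k-1}$ and $0$ outside $\cC_{i,k}$. Let $\zeta(x):=0\vee((x-1)\wedge1)$. For numbers $1\leq T_{i,k}\uparrow\infty$ $(k\to\infty)$, put
\[
 \varphi_{i,k}(z):=\psi_{i,k}(z)\bigl(\zeta(|z|/T_{i,k})-\zeta(|z|/T_{i,k+1})\bigr)
\]
on $\cC_i$, and $\varphi_{i,k}:=0$ elsewhere. Lemma \ref{local} applies to $\varphi_{i,k}$ and $\mu_{i,k}$ with $T=T_{i,k}$, and with an $L$ that does not depend on the choice of the $T$'s. Let $P_{i,k}$ and $\cE_{i,k}$ be the corresponding kernel and error. Choose $T_{i,k}$ so large that
\begin{equation}\label{err}
 |\cE_{i,k}(z',f)|\leq2^{-i-k}\qquad\text{for $z'\in\cC_{j,m}$, $f\in\cF_K$ and $j,m,K\leq i+k$.}
\end{equation}
This remains true if the $T$'s are increased.

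\emph{The process.} For each $(i,k)$ take an independent Poisson process of points $(z,w,s)$, with $z\in\cC_i$ and $s\in\RR$, of intensity
\[
 \varphi_{i,k}(z)\,\omega(z)\,\ee^{-u-v}\,\dd z\,\mu_{i,k}(\dd w)\,\dd s .
\]
Attach to each point the pulse $W(t):=\ee^{h(z)}w^{\lambda(z)}(\ee^{-u}(s+t))$. Summing over all points, put
\[
 Y_t:=\sum\bigl(W(t)-W(0)\bigr),\qquad X_n:=\sum\bigl(\lfloor W(n)\rfloor-\lfloor W(n-1)\rfloor\bigr).
\]
The mean number of points of type $(i,k)$ with $W(t)\neq W(0)$ is at most
\[
 C_{i,k}\int_{\cC_{i,k}\cap\{|z|\geq T_{i,k}\}}\ee^{-v}\bigl(1\wedge(t\ee^{-u}+\lambda(z))\bigr)\,\dd z .
\]
On the horizontal ray the integrand is at most $t^\eta\ee^{-\eta u}+\ee^{-\sqrt u}$ for every $\eta\in(0,1]$. On any other cone it is at most $\ee^{-\beta|z|}$. So each of these terms is $O(t^\eta)$ as $t\to\infty$, for every $\eta>0$. After increasing $T_{i,k}$, it is also at most $2^{-i-k}(1\vee t)^{1/(i+k)}$. Hence the total mean number is finite, and it is $O(t^\eta)$ for every $\eta>0$.

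The sums above are therefore almost surely finite. The sequence $X$ is integer-valued and strictly stationary. It is a shift-commuting function of an i.i.d.\ sequence, namely of the Poisson configurations in the unit intervals of $s$, so it is mixing. The rounding error $S_n-Y_n$ is a compound Poisson sum of terms bounded by $1$. Its mean is zero, because the fractional part of a pulse has compact support. Thus
\begin{equation}\label{round}
 \EE(S_n-Y_n)=0,\qquad \EE(S_n-Y_n)^2=O(n^\eta)\quad\text{for every $\eta>0$.}
\end{equation}

\emph{Convergence.} By the exponential formula for Poisson sums,
\begin{align*}
 \ee^{v'}\Psi_Y\bigl(f_{\ee^{u'},\ee^{h(z')}}\bigr)
 &=\sum_{i,k}\int_{\cC_i}\varphi_{i,k}(z)P_{i,k}(z',z)\,\dd z\\
 &=\sum_k\varphi_{j,k}(z')\overline\Phi_{j,\mu_{j,k}}(f)+\sum_{i,k}\cE_{i,k}(z',f),\qquad z'\in\cC_j .
\end{align*}
Let $|z'|\to\infty$ in $\cC_{j,m}$. The last sum tends to $0$ by Lemma \ref{local} and \eqref{err}. The weights $\varphi_{j,k}(z')$ eventually add up to $1$, and each of them eventually vanishes. Hence
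\begin{equation}\label{conv}
 \ee^{v'}\Psi_Y\bigl(f_{\ee^{u'},\ee^{h(z')}}\bigr)\to\Psi_j(f)\qquad\text{uniformly on every $\cF_K$.}
\end{equation}

For finite $\gamma\in\Gamma$ take $z'=(\log n,\gamma\log n)$ and $A_n:=\ee^{h(z')}=n^{H(\gamma)+o(1)}$. Uniformity in \eqref{conv} lets us replace each time $t$ by $\lfloor nt\rfloor/n$. By \eqref{round} and $H(\gamma)>\gamma/2$, the sum of $\lceil n^\gamma\rceil$ independent rounding errors is $o(A_n)$ in $L^2$. So $A_n^{-1}S^{(\lceil n^\gamma\rceil,n)}\distrf V^\gamma$. For $\gamma=0$, strict stability then shows that $V^0$ is a $0$-limit, with $a_N=N^{1/\alpha_0}$ and $b_n=A_n$.

For $\gamma=\infty$ take $z'=(0,\log N)$ and $a_N:=\ee^{h(z')}$. By \eqref{h}, $a_N/\sqrt N\to\infty$, even if $\alpha_\infty=2$. So rounding is again negligible, and $a_N^{-1}S^{(N,n)}\distrf(V^\infty_{\lfloor nt\rfloor})_{t\in\RR_+}$ for each $n$. By self-similarity, $V^\infty$ is an $\infty$-limit with $b_n=n^{H_\infty}$.
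\proofend

\noindent{\bf Proof of Theorem \ref{var}.}
Write $H:=H_\infty$. Suppose that a square integrable $X$ realizes the diagram. The diagram is admissible by Theorem \ref{nec}. Since the limit \eqref{inner} is not deterministic, $\EE X_1=0$. The central limit theorem then gives $\EE S_n^2\asymp b_n^2=n^{2H+o(1)}$. For finite $\gamma$, \eqref{size} yields $\beta n^{-\gamma}\leq A_n^{-2}\EE S_n^2$, that is, $I_1(\gamma)\leq H$.

Conversely, carry out the preceding construction for $\Gamma\setminus\{\infty\}$. Now $h_0(z)\leq Hu+v/2$, so $\lambda(z)\geq\ee^{-\sqrt{|z|}}$. Also $u\geq\beta|z|$ on each $\cC_{i,k}$. The points of type $(i,k)$ contribute to the variance of $Y_n$ at most
\[
 C_{i,k}\int\ee^{2h(z)-v+2\sqrt{|z|}}(1\wedge n\ee^{-u})^2\,\dd z
 \leq C_{i,k}\,n^{2H+\eta}\int\ee^{-\eta u+o(|z|)}\,\dd z
\]
for $0<\eta\leq2-2H$, where both integrals are over $\cC_{i,k}\cap\{|z|\geq T_{i,k}\}$. Increasing the $T_{i,k}$ as before, we get $\EE S_n=0$ and $\EE S_n^2=O(n^{2H+\eta})$ for every $\eta>0$. Passing to a concave majorant, we find a nondecreasing concave function $\phi:\RR_+\to\RR_+$ with $\phi(u)=o(u)$ and $\EE S_n^2=o(n^{2H}\ee^{\phi(\log n)})$.

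Let $w(t):=0\vee(1-|t|)$. Add an independent Poisson process of points $(u,s)\in\RR_+\times\RR$ of intensity $\ee^{-u-u^2}\dd u\,\dd s$, carrying the pulses
\[
 W(t):=\ee^{Hu+(u^2+\phi(u))/2}\,w(\ee^{-u}(s+t)).
\]
Round them as before. This causes a centered error of bounded variance. Before rounding, their contribution to $S_n$ is centered and has variance
\[
 \int_0^\infty\ee^{2Hu+\phi(u)}q(n\ee^{-u})\,\dd u,\qquad q(x):=\int(w(s+x)-w(s))^2\,\dd s\asymp1\wedge x^2 .
\]
Since $0<H<1$ and the slope of $\phi$ tends to $0$, dominated convergence shows that this is asymptotic to a positive constant times $n^{2H}\ee^{\phi(\log n)}$. The variance of the new $S_n$ is thus regularly varying with index $2H$. By the central limit theorem, $\cB_H$ is an $\infty$-limit.

The other limits are unchanged. Indeed, among $N=O(n^\gamma)$ copies, the mean number of new pulses with $u>(\log n)^{2/3}$ that are nonzero at a given time tends to $0$. The remaining new pulses give a centered contribution of variance $n^{\gamma+o(1)}=o(A_n^2)$.
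\proofend

\noindent{\bf Proof of Corollaries \ref{cor1} and \ref{cor2}.}
The conditions in Corollary \ref{cor1} spell out admissibility for $\Gamma=\{0,\infty\}$ and $\Gamma=\{0,\gamma,\infty\}$, so Theorems \ref{nec} and \ref{suf} apply.

For Corollary \ref{cor2}, the monotonicity of $I_1$ and $I_2$ gives
\[
 H(\gamma)\leq H(\gamma')\leq H(\gamma)\gamma'/\gamma,\qquad 0<\gamma<\gamma'<\infty .
\]
So $H$ must be continuous at each $\gamma_j$, which is the stated condition. Conversely, under this condition the three indices agree on $[\gamma_j,\gamma_{j+1}]$ with those of the constant diagram $U^j$. That diagram is admissible by Proposition \ref{single}(iii) and Theorem \ref{nec}. Hence the given diagram is admissible, and Theorem \ref{suf} applies.
\proofend

\noindent{\bf Proof of Theorem \ref{none}.}
We give the sessions of an infinite source Poisson model signs that alternate slowly with their length. Let $\Pi$ be a compensated Poisson measure on $\RR\times[2,\infty)$ of intensity $r^{-5/2}\dd s\,\dd r$. Put $\varsigma(r):=(-1)^k$ for $2^{4^k}\leq r<2^{4^{k+1}}$, $k\geq0$. Define $X$ by $S_n:=S'_n+\cB_{7/10}(n)$, where $\cB_{7/10}$ is independent of $\Pi$ and
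\[
 S'_n:=\int\varsigma(r)\operatorname{Leb}\bigl((0,n]\cap(s,s+r]\bigr)\,\Pi(\dd s,\dd r).
\]
Then $X$ is a sum of two independent mixing sequences, so it is mixing. Direct integration shows that $n^{-3/2}\EE(S'_n)^2$ has a positive finite limit, and that the L\'evy measure $\nu_n$ of $S'_n$ satisfies
\begin{equation}\label{tail}
 \nu_n(|x|>y)=\tfrac23(n+y)y^{-3/2}\quad(2\leq y<n),\qquad \nu_n(|x|>n)=0 .
\end{equation}
Moreover $\nu_n(|x|>y)\leq\frac43ny^{-3/2}$ for all $y>0$. So the characteristic exponent of $S'_n$ at $\theta$ is at most $Cn|\theta|^{3/2}$ in modulus. Hence the Poisson part of $A^{-1}S^{(N,n)}$ is negligible whenever $NnA^{-3/2}\to0$. Since $\frac23<\frac7{10}<\frac34$, the iterated limits are as stated.

Suppose that $A_n^{-1}S^{(N_n,n)}\distrf V$. The variance of the Gaussian part stays bounded, so $A_n/\sqrt n\to\infty$. Let $\nu$ be the L\'evy measure of $V_1$. For all but countably many $\eta>0$,
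\[
 N_n\nu_n(\pm x>\eta A_n)\to\nu(\pm x>\eta).
\]
Take $n=2^{2\cdot4^k}$, so that $\varsigma=(-1)^k$ on $[\sqrt n,n^2)$. For large $k$, jumps of the opposite sign with modulus above $\eta A_n$ come only from $r\geq n^2$, and these have mass $O(1/n)$. By \eqref{tail}, this is a fraction $O(n^{-1/2})$ of $\nu_n(|x|>\eta A_n)$, unless the latter is zero. Letting $k\to\infty$ through even and then through odd values, we obtain $\nu=0$. Therefore $N_n\nu_n(|x|>\eta A_n)\to0$ for every $\eta>0$, along the full sequence.

If $A_n/n$ is bounded along a subsequence, then \eqref{tail} with a small $\eta$ gives $N_nnA_n^{-3/2}\to0$ along it. In this case $V$ is a multiple of $\cB_{7/10}$.

Otherwise $A_n/n\to\infty$, so the normalized jumps are uniformly small. By Taylor's formula, the characteristic exponent of $f[A_n^{-1}S^{(N_n,n)}]$ is then $\frac12+o(1)$ times its variance. So it equals
\[
 cN_nn^{3/2}A_n^{-2}\bigl(\Psi_{\cB_{3/4}}(f)+o(1)\bigr)
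\]
with a constant $c>0$, and $V$ is a multiple of $\cB_{3/4}$.
\proofend

\appendix

\vspace*{5mm}
\noindent{\bf\Large Appendix}

\section{Approximation of limit processes by sums of pulses}\label{App}

Proposition \ref{approx} follows from the three lemmas below. In the first two we cut a long piece out of a sample path, bring it back to zero, and average over a long range of scales, so that end effects disappear. Averaging of this kind is familiar from F{\o}lner's and Rokhlin's arguments in ergodic theory.

The first lemma covers the rays that are not of Gaussian type, with $(a,b,c)=(1,\gamma,H(\gamma))$ or $(0,1,1/\alpha_\infty)$.

\begin{Lem}
Let $\Psi$ be the exponent of a proper infinitely divisible process with stationary increments. Let $a\in\{0,1\}$, $b\geq0$, $a+b>0$ and $2c>b$. Write $f_r:=f_{r^a,r^c}$, and suppose that $r^b\Psi(f_r)=\Psi(f)$ for all $r$ and $f$. Then $\Psi$ can be approximated uniformly on any $\cF_K$ by functions $\int_0^\infty r^b\Phi^0_\mu(f_r)\,\dd r/r$ with pulse measures $\mu$.
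\end{Lem}

\noindent{\bf Proof.}
We use large integers $1/\delta$, $R>K$, $B$ and $M$, chosen in this order. Constants $C$ do not depend on $M$, $r$, $s$ or $f\in\cF_K$. The constants in $O_K$ depend only on $K$ and $\Psi$.

\emph{A piece of a path.} Let $U$ be a process with exponent $\delta\Psi$. For every functional $g$ and $r\geq1$,
\begin{equation}\label{cp}
 r^b\delta^{-1}d(g_r[U])=r^b\delta^{-1}\bigl(1-\ee^{-\delta r^{-b}\Psi(g)}\bigr).
\end{equation}
This has modulus at most $|\Psi(g)|$ and differs from $\Psi(g)$ by at most $\delta|\Psi(g)|^2$. Put
\[
 L:=RM^a,\qquad \pi(t):=\delta\bigl\lfloor(0\vee(t\wedge L))/\delta\bigr\rfloor,\qquad
 y(t):=(-BM^c)\vee(U_{\pi(t)}\wedge BM^c).
\]
Apply \eqref{cp} with $r=M$ and use the truncation inequalities for characteristic functions. This gives, for all $t$,
\begin{equation}\label{trunc}
 \PP(y(t)\neq U_{\pi(t)})\leq\vartheta\delta M^{-b},\qquad
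 \EE y(t)^2\leq CM^{2c-b},\qquad |\EE y(t)|\leq CM^{c-b}.
\end{equation}
For the last bound, note that the truncation of $x$ at $\pm B$ differs from $\sin x$ by at most $C(x^2\wedge1)$. Here $\vartheta:=7\sup\{|\Psi(\theta,t)|:|\theta|\leq1/B,\ t\leq R\}$ tends to $0$ as $B\to\infty$, and we assume $\vartheta\leq1$. By \eqref{cp}, \eqref{trunc} and stationarity of increments,
\begin{equation}\label{win}
 r^b\delta^{-1}d\bigl(f_r[y(s+\cdot)]\bigr)=\Psi(f^s)+O_K(\delta+\vartheta),\qquad 1\leq r\leq M,\quad s\in\RR .
\end{equation}
The functional $f^s$ has the coefficients of $f$ and the times $r^{-a}(\pi(s+r^at_j)-\pi(s))\in[0,K+1]$. These are within $\delta$ of the $t_j$ if the \emph{window} $[s,s+Kr^a]$ lies in $[0,L]$.

\emph{Returning to zero.} In \emph{Case A}, $2c\leq a+b$, we have $a=1$. We put $J:=1$ and
\[
 w(t):=y(t)-y(L)\pi(t-L)/L .
\]
In \emph{Case B}, $2c>a+b$, we put $J:=\lceil M^b\rceil$, take independent copies $y_j$ of $y$, and put
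\[
 w(t):=\mathbf 1_{\{t<JL\}}\sum_{j=0}^{J-1}y_j(t-jL).
\]
Let $\mu$ be the law of $w$ divided by $\delta JL\log M$. It is a pulse measure, and
\[
 \int_0^\infty r^b\Phi_\mu^0(f_r)\frac{\dd r}r=\frac1{\log M}\int_0^\infty G(r)\frac{\dd r}{r},\qquad
 G(r):=\frac{r^b}{\delta JL}\int d\bigl(f_r[w(s+\cdot)]\bigr)\,\dd s .
\]

\emph{The range $r\leq1$.} Since $w$ has at most $CJL$ jumps, $|G(r)|\leq Cr^{a+b}$.

\emph{The range $r\geq M$.} The linear term integrates to zero, so
\[
 |G(r)|\leq\frac{Cr^{b-2c}}{JL}\sup_{0\leq t\leq Kr^a}\int\EE\bigl(w(s+t)-w(s)\bigr)^2\,\dd s .
\]
In Case A the integral is at most $CLM^{2c-b}$, so $|G(r)|\leq C(r/M)^{b-2c}$.

In Case B, by \eqref{trunc}, a sum of increments of $m\leq J$ different $y_j$ has second moment at most
\[
 C(mM^{2c-b}+m^2M^{2c-2b})\leq CmM^{2c-b}.
\]
The integrand vanishes outside a set of measure $2JL$. It involves at most $2+t/L$ of the $y_j$, except when $s<JL\leq s+t$, where it involves at most $J$. So the integral is at most $CJL(1+t/L)M^{2c-b}$, and $|G(r)|\leq C(r/M)^{a+b-2c}$.

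In both cases, the two ranges contribute at most $C$ to $\int G(r)\,\dd r/r$.

\emph{The range $1\leq r\leq M$.} The window has length at most $KL/R$. Call $s$ good if the window lies in some $[jL,(j+1)L)$ with $0\leq j<J$. Good shifts have measure $JL(1+O_K(1/R))$. By \eqref{win}, their contribution to $G(r)$ differs from $\Psi(f)$ by at most $\varpi(\delta)+O_K(\delta+\vartheta+1/R)$. Here $\varpi$ is a modulus of continuity of $\Psi$ on $\cF_{K+1}$.

In Case B, any other contributing window contains a point $jL$ with $0\leq j\leq J$. For $j<J$ these shifts have total measure at most $JLK/R$, and $f_r[w(s+\cdot)]$ is a sum of at most two terms of the kind in \eqref{win}. By \eqref{sub} they contribute $O_K(1/R)$. For $j=J$ we use $|d|\leq2$ and $r^b\leq J$, which bounds the contribution by $2K/(\delta R)$.

In Case A, the other contributing shifts have measure at most $2L$, and
\[
 f_r[w(s+\cdot)]=f_r[y(s+\cdot)]-\zeta_sy(L)
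\]
with deterministic numbers $\zeta_s$ satisfying $|\zeta_s|\leq Cr^{1-c}/M$. For these shifts the first term vanishes unless the window contains $0$ or $L$. By \eqref{trunc} and $2c\leq1+b$,
\[
 r^b|d(\zeta_sy(L))|\leq C\bigl((r/M)^{1+b-c}+(r/M)^{2+b-2c}\bigr)\leq C(r/M)^{1/2}.
\]
By \eqref{sub} and \eqref{win}, these shifts contribute at most $O_K(1/R)+C(r/M)^{1/2}$.

Altogether,
\[
 \limsup_{M\to\infty}\,\sup_{f\in\cF_K}\Bigl|\frac1{\log M}\int_0^\infty G(r)\frac{\dd r}r-\Psi(f)\Bigr|
 \leq\varpi(\delta)+O_K\Bigl(\delta+\frac1{\delta R}+\vartheta\Bigr).
\]
The right side is made arbitrarily small by choosing $\delta$, then $R$, then $B$.
\proofend

\begin{Lem}
Proposition \ref{approx} holds for a sector with a non-extremal process $V\in\cS(\alpha,H)$, $\alpha<2$.
\end{Lem}

\noindent{\bf Proof.}
For a linear combination $\xi=g[V]$ write $\psi(\xi):=\Psi_V(g)$. Then $|\psi(\theta(V_t-V_s))|$ is a constant times $|\theta|^\alpha|t-s|^{\alpha H}$. Inequality \eqref{sub} holds for $\psi$ as well: apply it to the process with exponent $\delta\Psi_V$, divide by $\delta$, and let $\delta\downarrow0$.

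Let $M\geq2$ be an integer and $\pi(t):=\lfloor0\vee(t\wedge M)\rfloor$. Put $\zeta(t):=\pi(t-M)/M$ if $\alpha>1$, and $\zeta:=\mathbf 1_{[M,\infty)}$ if $\alpha\leq1$. For $y\in\RR^M$, with $y_0:=0$, put
\[
 w_y(t):=y_{\pi(t)}-y_M\zeta(t).
\]
The L\'evy measure of $Y:=(V_1,\ldots,V_M)$ is the image of $\ee^v\dd v\,\Lambda(\dd y)$ under $(v,y)\mapsto\ee^{-v/\alpha}y$, where $\Lambda$ is a finite measure on the unit sphere. Let $\mu$ be the image of $\Lambda/(M\log M)$ under $y\mapsto w_y$, and let $\lambda:=\lambda_i$.

The linear form $y\mapsto f[w_y^\lambda(s+\cdot)]$ is bounded and compactly supported in $s$, and its integral over $s$ is zero. So the linear terms in the L\'evy--Khintchine formula disappear upon integration in $s$. We get
\[
 \overline\Phi_{i,\mu}(f)=\frac1{\log M}\int_0^\infty G(r)\frac{\dd r}r,\qquad
 G(r):=\frac1M\int\psi\bigl(f_{r,r^H}[w_Y^\lambda(s+\cdot)]\bigr)\,\dd s .
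\]
The last integrand vanishes outside a set of measure $CM$. For $r\geq M$ we therefore have $|G(r)|\leq C(M/r)^{\alpha H}$.

Let $r\leq M$. Write the argument of $\psi$ as $\xi_s-\xi'_s$, according to the two terms of $w_Y$. Put $\nu:=(\alpha\vee1)-\alpha H$, which is positive by non-extremality. If $\alpha>1$, then $\lambda=1$ and both terms are linearly interpolated between integers. If $\alpha\leq1$, they are step functions. In both cases
\[
 \frac1M\int|\psi(\xi'_s)|\,\dd s\leq C(r/M)^\nu,\qquad\text{and}\qquad
 \frac1M\int|\psi(\xi_s)|\,\dd s\leq Cr^\nu\quad\text{if $r\leq1$.}
\]
So $|G(r)|\leq Cr^\nu$ for $r\leq1$.

For $1\leq r\leq M$ we have $|\psi(\xi_s)|\leq C$, and $\xi_s=0$ unless $s\in[-Kr,M+1]$. For $s\in[1,M-Kr]$,
\[
 \bigl|\psi\bigl(\xi_s-f_{r,r^H}[V_{s+\cdot}]\bigr)\bigr|\leq Cr^{-\alpha H},\qquad
 \psi\bigl(f_{r,r^H}[V_{s+\cdot}]\bigr)=\Psi_V(f).
\]
By \eqref{sub} and the Cauchy--Schwarz inequality,
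\[
 |G(r)-\Psi_V(f)|\leq C\bigl(r^{-\alpha H/2}+(r/M)^{\nu/2}+r/M\bigr).
\]
Hence $\overline\Phi_{i,\mu}=\Psi_V+O(1/\log M)$ uniformly on $\cF_K$.
\proofend

\begin{Lem}
Proposition \ref{approx} holds for cells of Gaussian type.
\end{Lem}

\noindent{\bf Proof.}
Let the process be in $\cS(2,H)$. For a sector, $H<1$. Let $\mu$ be the unit mass at $\mathbf 1_{[0,1)}$. Then $\overline\Phi_{i,\mu}$ is the exponent of a nonzero centered Gaussian $H$-self-similar process with stationary increments. So it equals $\Psi_i$ after $\mu$ is multiplied by a constant.

For the vertical ray, let $\mu$ be the unit mass at $w$. Plancherel's formula gives
\[
 Q^0_\mu(f)=\frac1{4\pi}\int\Bigl|\sum_{j=1}^K\theta_j(\ee^{\ii\xi t_j}-1)\Bigr|^2|\widehat w(\xi)|^2\,\dd\xi .
\]
If $H<1$, then $\Psi_i$ is given by the same expression with $c|\xi|^{-1-2H}$ in place of $|\widehat w(\xi)|^2$, for some $c>0$. Take the real function $w\in L^2$ with $\widehat w(\xi)=\sqrt c\,|\xi|^{-H-1/2}\mathbf 1_{\{|\xi|>\eta\}}$, where $\eta$ is small. Approximating it in $L^2$ by compactly supported step functions proves the claim. The exponent for $H=1$ is a locally uniform limit of exponents with $H<1$.
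\proofend

\end{document}
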